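# Landau quantization and the radiative spin polarization of electrons in an ultrastrong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the one-photon spin flip rates of an electron in Landau level $N$ over all final states. The result is in closed form, with a remainder proven to be of relative order at most $N^{-1/2}$. The bound is uniform for all fields above any fixed fraction of the critical field $B_{\rm cr}$. In the sum of the two flip rates, the leading effects of the discreteness of the low levels cancel exactly. In their difference these effects add up to a term that the quasiclassical theory misses, which we give as one elementary integral. Consequently the quasiclassical equilibrium polarization is accurate only for $N\gg(B/B_{\rm cr})^3$. At infinite field, where the quasiclassical polarization is zero, the polarization falls off as $1.902\,N^{-1/3}$.

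## I. Introduction

An electron that radiates in a magnetic field flips its spin more often in one direction than in the other. Sokolov and Ternov showed that, for high Landau levels and small recoil, the polarization settles at $8\sqrt3/15$ [1]. The quasiclassical theory extends this to arbitrary recoil [2]. Its spin-resolved rates and their asymptotics are well known [3] and are used in current plasma simulations [4]. It treats the final levels as a continuum.

At and above $B_{\rm cr}=m_e^2/|e|$ this is questionable, because one photon can take the electron from a high level to the ground state or a level just above it [5]. Exact rates between any two levels are known as integrals over Laguerre functions [1,6], and transitions to the ground state have been reduced to simple forms [5,7]. The mass operator has also been studied near the critical field [8]. Its imaginary part is summed over the final spin, so it does not separate out the flip rates.

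Van Kruining, Mackenroth and Götte [9] summed the exact flip rates numerically for $N\le5$, with checks up to $N=60$. Beyond the critical field they found lower rates and a less pure polarization than the small-recoil and weak-field formulas predict. They also observed that lower levels equilibrate faster, and that the polarization comes almost entirely from transitions to the ground state. To our knowledge the sum over the discrete final levels has not been done analytically.

Here we carry out this sum with a proven error bound, and determine when the quasiclassical theory can be trusted.

## II. Analytical model

We set $\hbar=c=m_e=1$, $b=B/B_{\rm cr}$ and $\mu=1/(2b)$. As in Ref. [9], we work to first order in $\alpha$ and use eigenstates of the magnetic moment operator. The electron starts in level $N\ge1$ with no momentum along the field and ends in level $n=N-\nu$. Put $M=\sqrt{1+2Nb}$ and $M'=\sqrt{1+2nb}$. We write the total rates from spin up to spin down and back as

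$$
\Gamma_{\uparrow\downarrow}=\frac{\alpha b}{2M}(S+D),\quad
\Gamma_{\downarrow\uparrow}=\frac{\alpha b}{2M}(S-D),\qquad
S=\sum_{n=0}^{N-1}s_n,\quad D=\sum_{n=0}^{N-1}d_n. \tag{1}
$$

If the electron is returned to level $N$ without change of spin after each emission, the equilibrium polarization is $P=D/S$. It is approached at the rate $1/\tau_{eq}=\alpha bS/M$ [1,9].

Let $x=k_\perp^2/2b$, with $k_\perp$ the transverse photon momentum. Let $I_{N,n}=\sqrt{n!/N!}\,x^{\nu/2}e^{-x/2}L_n^\nu(x)$, which is taken to vanish for $n=-1$. Define

$$
\begin{gathered}
u=I_{N,n}+I_{N-1,n-1},\qquad v=I_{N,n}-I_{N-1,n-1},\qquad G=uv,\\
x_\pm=(\sqrt N\pm\sqrt n)^2,\qquad X_\pm=\frac{(M\pm M')^2}{2b},\qquad \lambda=(X_+-x)(X_--x).
\end{gathered}\tag{2}
$$

In Appendix A we bring the known exact rates to the form

$$
s_n=\int_0^{X_-}\frac{dx}{\sqrt\lambda}\left[X_-\frac{dG}{dx}+\frac{(X_--x)(x_-u^2+x_+v^2)}{2MM'x}\right],\tag{3}
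$$

$$
d_n=\Big(\frac1{M'}-\frac1M\Big)\int_0^{X_-}\frac{dx}{\sqrt\lambda}\,\frac Gx\,\big[\nu^2-x(N+n+2\mu)\big].\tag{4}
$$

The quasiclassical theory with full recoil [2,3] gives instead, with $\chi=b\sqrt{2Nb}$,

$$
\begin{pmatrix}S_{qc}\\ D_{qc}\end{pmatrix}
=\frac1{\sqrt3\,\pi b}\int_0^\infty\frac{z^2\,dz}{(1+z)^3}
\begin{pmatrix}K_{2/3}(2z/3\chi)\\K_{1/3}(2z/3\chi)\end{pmatrix}.\tag{5}
$$

## III. Asymptotic results

Write $L=(18N)^{1/3}$, $g_1=\Gamma(1/3)$ and $g_2=\Gamma(2/3)$. Our main result, proven in Appendices B and C, is the following.

*Fix any $b_0>0$. For all $N\ge1$ and all $b\ge b_0$,*

$$
S=\frac{2g_2}{27}L-\frac1{2b}+\frac{g_1}{L}\Big(\frac{17}{45}+\frac{10}{9b^2}\Big)+O(N^{-1/2}),\tag{6}
$$

$$
D=\frac{5g_1}{27}\sqrt{\frac Lb}+\delta(b)-\frac{\sqrt3}{b}+\frac{14g_2}{9\sqrt{b^3L}}+\frac{\ln N}{12\sqrt{2Nb}}+O(N^{-1/2}),\tag{7}
$$

*where the implied constants depend only on $b_0$, and*

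$$
\delta(b)=\frac1{2\sqrt{\pi b}}\int_0^\infty d\tau\,e^{-\tau/b}\left[\frac1{\sqrt{\tau-\tanh\tau}}-\frac{\sqrt3}{\tau^{3/2}}\right].\tag{8}
$$

*Equivalently,*

$$
S=S_{qc}+\frac{17g_1}{45L}+O(N^{-1/2}),\qquad
D=D_{qc}+\delta(b)+\frac{\ln N}{12\sqrt{2Nb}}+O(N^{-1/2}).\tag{9}
$$

The function $\delta$ is positive because $\tau-\tanh\tau<\tau^3/3$. It behaves as $\sqrt3\,b/20$ for small $b$ and tends to $1/2$ for large $b$.

The constant terms come from the low final levels. Define the Bateman functions $k_{2n}$ [10] by $\sum_nk_{2n}(\ell)z^n=\exp[-\ell(1-z)/(1+z)]$, and let $\ell_n=2n+1/b$. For $N\to\infty$ at fixed $n$, the partial rates tend to

$$
s_n^\infty=-\tfrac12k_{2n}'(\ell_n),\qquad d_n^\infty=\frac{k_{2n}(\ell_n)}{2\sqrt{b\ell_n}}.\tag{10}
$$

These can be summed exactly. With $\sigma=\tau-\tanh\tau$ and $\tau>0$,

$$
\sum_{n\ge0}k_{2n}(\ell_n)e^{-\ell_n\sigma}=e^{-\tau/b}\coth^2\tau,\qquad
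-\sum_{n\ge0}k_{2n}'(\ell_n)e^{-\ell_n\sigma}=e^{-\tau/b}\coth\tau.\tag{11}
$$

Each low level contributes an amount of order one to $S$, so one would expect $S-S_{qc}$ to be of order one. The second identity makes this constant vanish at every field strength. The quasiclassical relaxation rate therefore has a relative error of order $N^{-2/3}$ rather than $N^{-1/3}$. To leading order $1/\tau_{eq}\propto\sqrt b\,N^{-1/6}$, which accounts for the faster equilibration of lower levels seen in Ref. [9].

There is no such cancellation in $D$. For $N\to\infty$, uniformly in $b\ge b_0$, Eqs. (6)–(9) give

$$
P=\left[\frac{5g_1}{2g_2\sqrt{bL}}+\frac{27\,\delta(b)}{2g_2L}\right]\big(1+O(N^{-1/6})\big),\tag{12}
$$

$$
\frac{P}{P_{qc}}-1=\frac{27\,\delta(b)}{5g_1}\Big(\frac{b^3}{18N}\Big)^{1/6}\big(1+O(N^{-1/6})\big),\tag{13}
$$

where $P_{qc}=D_{qc}/S_{qc}$. At large $N$ the quasiclassical theory thus underestimates the polarization. Its relative error tends to zero if and only if $N/b^3\to\infty$. In the opposite limit $b\to\infty$ we have $P_{qc}\to0$, whereas

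$$
P=\frac{27}{4g_2(18N)^{1/3}}\big(1+O(N^{-1/2})\big)\approx1.902\,N^{-1/3}.\tag{14}
$$

The ground state contributes $d_0=\frac12e^{-1/b}+O(N^{-1/2})$. By Eq. (7) this is almost all of $D$ when $1\ll N\ll b^3$, in agreement with the observation of Ref. [9]. At any fixed field, however, its share decreases to zero as $N^{-1/6}$.

The limit $b\to\infty$ allows a test at the lowest levels. There $d_n=0$ for $n\ge1$, and $s_0=d_0=\gamma(N,N)/\Gamma(N)$, with $\gamma$ the incomplete gamma function [7]. For $N=1$ this gives $S=1-e^{-1}=0.632$, while the explicit terms of Eq. (6) give $0.649$.

For $N=2$ we have $S=1-3e^{-2}+s_1$. In $s_1$ the function $dG/dx=e^{-x}(1-5x+\frac72x^2-\frac12x^3)$ is convex, and the weight $\lambda^{-1/2}$ has integral $\frac12\ln2$ and first moment $\frac32\ln2-1$. Jensen's inequality and the chord bound give $0.025<s_1<0.028$. Hence $S=0.62$, against $0.638$ from Eq. (6).

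The same limit shows that the order of the remainder in Eq. (7) is sharp, since $\gamma(N,N)/\Gamma(N)=\frac12+(18\pi N)^{-1/2}+\dots$.

## IV. Discussion

Equations (6) and (7) extend the strong-field results of Ref. [9] from finitely many computed levels to the whole Landau ladder. They fix the polarization with relative error $O(N^{-1/2})$ and the equilibration time with relative error $O(N^{-5/6})$, however strong the field. Their derivation does not use Eq. (5), so recovering its six expansion coefficients is an independent check.

We have not evaluated the constants in the error bounds. The 3% agreement at $N=1,2$ and infinite field suggests that the expansion is useful at low levels, but it is not a bound for other $N$ and $b$. The estimates are not uniform as $b_0\to0$.

All statements concern the first-order rates, so level shifts and photon dispersion are omitted. Radiative corrections are expected to matter when $\alpha\chi^{2/3}=\alpha b(2N)^{1/3}$ approaches one [11]. The limit $b\to\infty$ is therefore a limit of the first-order theory.

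## V. Outlook

Spin-resolved simulations that use quasiclassical rates could include Landau quantization through Eqs. (9) and (10). The method should also apply to the spin-preserving rates, where the soft transitions with small $\nu$ will need a separate treatment.

## Appendix A: Exact flip rates

Take two commuting sets of Pauli matrices $\rho_j,\sigma_j$, and let $a$ be the lowering operator of the cyclotron motion. The Dirac Hamiltonian is $\rho_1p_z+\rho_3\mathcal H$, where $\mathcal H=\sigma_3+\sqrt{2b}\,(\sigma_+a+\sigma_-a^\dagger)$ is the magnetic moment operator. Its eigenvector with eigenvalue $\zeta M$, $\zeta=\pm1$, is $(e_\zeta|N-1\rangle,\ \zeta e_{-\zeta}|N\rangle)$ with $e_\pm^2=(1\pm1/M)/2$.

The photon's transverse plane wave factorizes. One factor is a unitary operator on the guiding center and drops out of the sum over final states. For a suitable photon azimuth the other is $U=e^{\sqrt x(a-a^\dagger)}$, with $\langle n|U|N\rangle=I_{N,n}$. From $aU=U(a-\sqrt x)$ and $a^\dagger U=U(a^\dagger-\sqrt x)$,

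$$
\sqrt x\,(I_{N-1,n}+I_{N,n-1})=\sqrt{x_-}\,u,\qquad \sqrt x\,(I_{N-1,n}-I_{N,n-1})=\sqrt{x_+}\,v.\tag{A1}
$$

Together with $dU/d\sqrt x=Ua-a^\dagger U-\sqrt xU=aU-Ua^\dagger+\sqrt xU$, this gives

$$
2x\frac{du}{dx}=(x_+-x)v,\qquad 2x\frac{dv}{dx}=(x_--x)u.\tag{A2}
$$

Let $F_j=|\langle n,-\zeta|\sigma_jU|N,\zeta\rangle|$, with $\sigma_0=1$. The relation $\mathcal HU=U(\mathcal H-\sqrt{2bx}\,\sigma_1)$ implies $xF_1^2=X_+F_0^2$. The final energy $E'$ obeys $E'-M'=b(X_--x)/M$, and the photon has $M|k_z|=b\sqrt\lambda$.

The four-current is $(1,\rho_3\sigma_1,\rho_3\sigma_2,\rho_1)$. In a flip, the squared matrix elements of $1$ and $\rho_3$ are $(1-M'/E')/2$, and that of $\rho_1$ is $(1+M'/E')/2$. The sum over photon polarizations is therefore $(M'/E')F_0^2+\frac12(1-M'/E')(F_1^2+F_2^2)$. Integrating it against $\alpha\,\delta(M-E'-\omega)\,d^3k/2\pi\omega$ gives the rate $\alpha bR_\zeta/M$, where

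$$
R_\zeta=\int_0^{X_-}\frac{dx}{\sqrt\lambda}\Big[\frac{X_-(X_+-x)}{x}F_0^2+(X_--x)F_2^2\Big].\tag{A3}
$$

Put $M=\cosh(\xi_++\xi_-)$ and $M'=\cosh(\xi_+-\xi_-)$ with $\xi_+\ge\xi_->0$. Let $\mathsf s_\pm=\sinh\xi_\pm$ and $\mathsf c_\pm=\cosh\xi_\pm$. The eigenvectors and Eq. (A1) give

$$
2\sqrt{MM'}\,F_0=|\mathsf s_-u+\zeta\mathsf s_+v|,\qquad 2\sqrt{MM'x}\,F_2=|\sqrt{x_-}\,\mathsf c_+u+\zeta\sqrt{x_+}\,\mathsf c_-v|.
$$

We also have $bX_-=2\mathsf s_+^2\mathsf s_-^2$, $bX_+=2\mathsf c_+^2\mathsf c_-^2$, $bx_\pm=2\mathsf s_\pm^2\mathsf c_\mp^2$ and $MM'=\mathsf c_\pm^2+\mathsf s_\mp^2$. Hence

$$
\begin{aligned}
X_-(X_+-x)\mathsf s_\pm^2+(X_--x)x_\pm\mathsf c_\mp^2&=MM'X_-(x_\pm-x)+(X_--x)x_\pm,\\
X_-(X_+-x)\mathsf s_+\mathsf s_-+(X_--x)\nu\,\mathsf c_+\mathsf c_-&=(M-M')[\nu^2-x(N+n+2\mu)].
\end{aligned}
$$

By Eq. (A2), $2x\,dG/dx=(x_--x)u^2+(x_+-x)v^2$. Thus $s_n=R_++R_-$ and $d_n=R_+-R_-$ become Eqs. (3) and (4).

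Two bounds will be needed. Let $\tilde s_n$ be the first term of Eq. (3). Since $X_-\le x_\pm$, we have $(X_--x)x_\pm\le X_-(x_\pm-x)$. Also, $F_{1,2}\le1$ in Eq. (A3) gives $R_\zeta\le3X_-^{3/2}X_+^{-1/2}$, where $X_-\le\nu^2/N$ and $X_+\ge N$. Therefore

$$
0\le s_n-\tilde s_n\le\frac{\tilde s_n}{MM'},\qquad R_\zeta\le\frac{3\nu^3}{N^2}.\tag{A4}
$$

## Appendix B: Uniform expansion of a single transition

Constants $C$ depend only on $b_0$. For $1\le n<N$ let $r=\sqrt{n/N}$ and $h=(1-r)/\sqrt n$. A superscript $\infty$ denotes the value at $r=0$ with the same $n$ and $b$. Put $a_0=1/(18^{1/3}g_2)$ and $a_1=1/(12^{1/3}g_1)$. We prove

$$
\begin{aligned}
\tilde s_n&=a_1h^{4/3}-a_0\mu^2h^{8/3}-\frac{a_0(2-3r+2r^2)}{20n}h^{2/3}+\varrho_n^{s},\\
d_n&=\sqrt\mu\Big[a_0h^{5/3}-2a_1\mu h^{7/3}+\frac{rh}{12n}\Big]+\varrho_n^{d},
\end{aligned}\tag{B1}
$$

where both remainders obey

$$
|\varrho_n|,\ |\varrho_n^\infty|\le Cn^{-5/3},\qquad |\varrho_n-\varrho_n^\infty|\le Cr\,n^{-5/3}.\tag{B2}
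$$

We use Olver's turning point method [12]. The second bound in Eq. (B2) is what allows the low levels to be summed exactly.

### 1. Change of variable and the ground state

Let $A_j=\sqrt{j+w}$ and $\sqrt x=A_N-A_n$. Then $w=0$ corresponds to $x_-$ and $w=\mu$ to $X_-$. Moreover

$$
\begin{gathered}
\frac{dx}{dw}=-\frac{x}{A_NA_n},\qquad (x_+-x)(x_--x)=4xw,\qquad \lambda=4x(w-\mu),\\
\nu^2-x(N+n+2\mu)=2x(A_NA_n+w-\mu).
\end{gathered}
$$

Writing derivatives as subscripts, we obtain

$$
\tilde s_n=\frac{X_-}2\int_\mu^\infty\frac{-G_w\,dw}{\sqrt{x(w-\mu)}},\qquad
d_n=\Big(\frac1{M'}-\frac1M\Big)\int_\mu^\infty\frac{G\sqrt x\,dw}{\sqrt{w-\mu}}\Big(1+\frac{w-\mu}{A_NA_n}\Big).\tag{B3}
$$

Define $\varphi(w)$ by $\varphi(0)=0$ and $\varphi_w=\sqrt w\,(1/A_n-1/A_N)$.

For $n=0$ we have $G=x^Ne^{-x}/N!=(2\pi N)^{-1/2}e^{-2\varphi}(1+O(1/N))$. Here $0\le w-\varphi\le w^{3/2}/\sqrt N$. Since $2\varphi_w\ge N/(N+w)$, also $e^{-2\varphi}\le(1+w/4)^{-4}$ for $N\ge4$. Both $\sqrt{x/N}$ and the last factor in Eq. (B3) are bounded and equal $1+O(\sqrt{w/N})$. The ground state has spin down only, so

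$$
s_0=d_0=\tfrac12e^{-1/b}+O(N^{-1/2}).\tag{B4}
$$

For $N<4$ this follows from Eq. (A4).

### 2. Reduction to the Airy equation

For $n\ge1$ put $\varepsilon=[n(1-r)]^{-2/3}$, $t=h^{2/3}w$, $t_0=h^{2/3}\mu$ and $y=w/n=\varepsilon t$. Since $n(1-r)=n\nu/(N+\sqrt{Nn})$, we have $\frac14\le\varepsilon^{-3/2}\le\min(n,\nu)$. In particular $\varepsilon<3$. Define

$$
\kappa=\frac1{\sqrt{(1+y)(1+r^2y)}},\qquad \Omega=\sqrt{\frac x{x_-}}=\frac{1+r}{\sqrt{1+r^2y}+r\sqrt{1+y}},\qquad f=t^{3/2}\Omega .
$$

Then $\varphi_t=\sqrt t\,\kappa\Omega$. The variable $T=(3\varphi/2)^{2/3}$ has the form $t\,\Theta(y,r)$, with $\Theta^{3/2}=\frac32\int_0^1\sqrt z\,(\kappa\Omega)(zy)\,dz$. Let $e^{2\gamma}=T(x_+-x)/(x_--x)$. Differentiation gives

$$
\gamma_T=\frac1{2T}-\frac{\sqrt T}{2f}=\varepsilon\beta,\qquad \beta=\frac{1-\Theta^{3/2}/\Omega}{2y\Theta}.
$$

The functions $\kappa$, $\Omega^{\pm1}$, $\Theta^{\pm1}$ and $\beta$ are smooth for $y\ge0$, $0\le r\le1$. They and each of their derivatives are bounded by a constant times a power of $1+y$. At small $y$,

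$$
\begin{gathered}
\Omega=1-\tfrac12ry+O(y^2),\qquad \Theta=1-\beta_1y+O(y^2),\qquad \beta=\beta_0+O(y),\\
\beta_1=\frac{1+r+r^2}5,\qquad \beta_0=\frac{3-2r+3r^2}{20}.
\end{gathered}\tag{B5}
$$

Write $j!=\sqrt{2\pi j}\,(j/e)^je^{\theta_j}$, where $0<\theta_j<1/(12j)$. Put $\theta=\theta_N-\theta_n-2\theta_\nu=O(\varepsilon^{3/2})$. Let $W=ce^{-\gamma/2}u$ and $Z=ce^{\gamma/2}v$, with $c^2=\sqrt{Nn}\,e^{-\theta}/2$. Equation (A2) reads $u_T=-e^\gamma v$, $v_T=-Te^{-\gamma}u$. It implies

$$
\begin{gathered}
Z=-W_T-\tfrac12\varepsilon\beta W,\qquad (WZ)_T=-Z^2-TW^2,\qquad W_{TT}=(T+q)W,\\
q=\frac{\gamma_T^2}4-\frac{\gamma_{TT}}2=\frac5{16T^2}-\frac{T(4f_\varphi-1)}{16f^2}.
\end{gathered}\tag{B6}
$$

The normalization follows from the limit $w\to\infty$. There

$$
x\sim\frac{\nu^2}{4w},\qquad G\sim\frac{\nu}{N}\frac{N!\,x^\nu}{n!\,(\nu!)^2},\qquad e^{2\varphi}\sim\Big(\frac{4w}{e}\Big)^\nu\frac{n^n}{N^N},\qquad \frac uv\to\sqrt{\frac{x_+}{x_-}}.
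$$

Hence $WZe^{2\varphi}\to1/4\pi$ and $\sqrt T\,W/Z\to1$, so $W/\mathrm{Ai}(T)\to1$.

Equation (B3) becomes $\tilde s_n=h^{4/3}\Phi$ and $d_n=\sqrt\mu\,h^{5/3}\Psi$, with

$$
\begin{aligned}
\Phi&=e^\theta\,\Omega^2\big|_{t_0}\int_{t_0}^\infty\frac{(Z^2+TW^2)\,T_t}{\Omega}\frac{dt}{\sqrt{t-t_0}},\\
\Psi&=2e^\theta\,(\kappa\Omega)\big|_{t_0}\int_{t_0}^\infty WZ\,\Omega\,[1+r\kappa\varepsilon(t-t_0)]\frac{dt}{\sqrt{t-t_0}}.
\end{aligned}\tag{B7}
$$

At $r=0$ we define all quantities by Eqs. (B6) and (B7), with $W/\mathrm{Ai}\to1$ and $\theta=-\theta_n$.

### 3. Error of the Airy approximation

Let $\|q\|=\int_0^\infty|q|\,T^{-1/2}dT$, and let $r_0$ be a sufficiently small absolute constant. We claim

$$
\|q\|\le C\varepsilon^{3/2},\qquad \|q-q^\infty\|\le Cr/n\quad(r\le r_0),\tag{B8}
$$

where $q$ and $q^\infty$ are compared at equal $T$.

We have $f_\varphi=3/(2\kappa)-ry/2\ge3/2$, so $f\ge T^{3/2}$. The second form of $q$ then gives

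$$
\int_{T_1}^\infty|q|\,T^{-1/2}dT\le\frac5{24\,T_1^{3/2}}+\frac1{4f(T_1)}\le T_1^{-3/2}.\tag{B9}
$$

The first form shows that $q=\varepsilon^2Q(\varepsilon T,r)$ with $Q$ smooth. Splitting the integral at $y=1$, where $T$ is of order $1/\varepsilon$, proves the first claim.

For the second claim we distinguish three ranges.

(i) For $\varphi\le n$, $y$ is bounded and $\varepsilon=n^{-2/3}(1+O(r))$. Smoothness of $Q$ gives $|q-q^\infty|\le Cr\varepsilon^2$. This range contributes $O(r/n)$.

(ii) For $\varphi\ge n/r$, Eq. (B9) bounds the contributions of $q$ and $q^\infty$ separately by $r/n$.

(iii) The range $n\le\varphi\le n/r$ lies within $n\le w\le4n/r$, where $w/N$ is small. At equal $w$, the functions

$$
\varphi=\int_0^w\frac{\sqrt w}{A_n}\Big(1-\frac{A_n}{A_N}\Big)dw,\qquad f=\frac{w^{3/2}(A_N-A_n)}{\sqrt{Nn}},\qquad f_\varphi=\frac{3A_NA_n-w}{2\sqrt{Nn}}
$$

differ from their limits at $N=\infty$ by a relative amount $O(\sqrt{w/N})$. Both $\varphi_w$ and $\varphi/w$ are bounded above and below by positive constants. At equal $\varphi$, therefore, $w$, $f$ and $f_\varphi$ differ from their limits by a relative amount $O(\sqrt{\varphi/N})$. Since $Tf_\varphi/f^2\le CT^{-2}$, we get $|q-q^\infty|\le CT^{-5/4}N^{-1/2}$. The range starts at $T$ of order $n^{2/3}$, so it contributes $O((nN)^{-1/2})=O(r/n)$. This proves Eq. (B8).

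Now write $W=\mathrm{Ai}(T)(1+\eta)$. Then

$$
\eta(T)=\int_T^\infty K(T,T')\,q(T')\,[1+\eta(T')]\,dT',\qquad K=\mathrm{Ai}^2(T')\int_T^{T'}\frac{dz}{\mathrm{Ai}^2(z)}.
$$

The kernel satisfies $0\le K\le\pi\,\mathrm{Ai}(T')\mathrm{Bi}(T')\le C/\sqrt{T'}$ and $|K_T|=\mathrm{Ai}^2(T')/\mathrm{Ai}^2(T)\le C\sqrt{(1+T)/T'}$. Apply Gronwall's inequality to this equation and to its difference from the equation for $\eta^\infty$. This gives

$$
|\eta|+\frac{|\eta_T|}{\sqrt{1+T}}\le C\varepsilon^{3/2},\qquad
|\eta-\eta^\infty|+\frac{|\eta_T-\eta^\infty_T|}{\sqrt{1+T}}\le\frac{Cr}{n}\quad(r\le r_0).\tag{B10}
$$

Finally, $\eta_{TT}=q(1+\eta)-2\eta_T\mathrm{Ai}'/\mathrm{Ai}$ and $|q^\infty|\le Cn^{-4/3}$ give $|\eta^\infty_{TT}|\le C(1+T)/n$.

### 4. Expansion of the integrals

Fix a large absolute integer $m$. Since $(r^2\varepsilon)^{-3/2}=\nu/(r+r^2)\ge\nu/2$, transitions with $r^2\varepsilon>1/(4m)$ have bounded $\nu$. For them the explicit terms in Eq. (B1) are $O(N^{-2})$, and by Eq. (A4) so are $\tilde s_n$ and $d_n$. The bound on $|\varrho_n|$ follows in this case.

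It remains to treat the domain

$$
0\le t_0\le\frac1{2b_0},\qquad 0\le\varepsilon\le3,\qquad 0\le r\le1,\qquad r^2\varepsilon\le\frac1{4m}.
$$

Here $t\varphi_t=t^{3/2}\kappa\Omega$ increases with $t$. At $t=4m$ it is at least $t^{3/2}/(4\sqrt{1+3t})\ge m/2$. Hence $e^{-2\varphi}\le C(1+t)^{-m}$.

Let $\Phi^A,\Psi^A$ denote the expressions (B7) with $\theta=0$ and $\eta\equiv0$, and use $t'=t-t_0$ as the integration variable. The integrands and their derivatives of order up to four in $(t_0,\varepsilon,r)$ are bounded by $Ct'^{-1/2}e^{-2\varphi}$ times a fixed power of $1+t$. For $m$ large enough, $\Phi^A$ and $\Psi^A$ therefore have four bounded derivatives on the domain.

Let $E=\mathrm{Ai}^2(t)$. We use the known integral [13]

$$
\int_{t_0}^\infty\frac{E\,dt}{\sqrt{t-t_0}}=\frac12\int_{2^{2/3}t_0}^\infty\mathrm{Ai}(z)\,dz.
$$

At $\varepsilon=0$ it gives $\Psi^A=2^{-1/3}\mathrm{Ai}(2^{2/3}t_0)$ and $\Phi^A=-\frac12\partial_{t_0}\Psi^A$. It also gives $\int_0^\infty E\,t^{-1/2}dt=1/6$ and $\int_0^\infty E't^{-1/2}dt=-a_0$.

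To first order in $\varepsilon$, Eq. (B5) yields $WZ=-\frac12E'+\frac\varepsilon2(\beta_1t^2E''-\beta_0E)$, and $(Z^2+TW^2)T_t$ is minus the derivative of this expression. Integrating by parts at $t_0=\varepsilon=0$, we find

$$
\partial_\varepsilon\Phi^A=-a_0\Big(\frac{\beta_1}8+\frac{\beta_0}2-\frac r8\Big),\qquad
\partial_\varepsilon\Psi^A=\frac16\Big(\frac{3\beta_1}4-\beta_0+\frac r4\Big).
$$

Taylor's theorem now gives

$$
\Phi^A=a_1-a_0t_0^2-\frac{a_0\varepsilon}{20}(2-3r+2r^2)+\mathcal R^s,\qquad
\Psi^A=a_0-2a_1t_0+\frac{\varepsilon r}{12}+\mathcal R^d.
$$

Each remainder has the form $\mathcal R=t_0^3\mathcal R_1+\varepsilon t_0\mathcal R_2+\varepsilon^2\mathcal R_3$, where the $\mathcal R_j$ and their first derivatives are bounded. Now $t_0=\mu n^{-1/3}(1-r)^{2/3}$ and $\varepsilon=n^{-2/3}(1-r)^{-2/3}$. Thus $\mathcal R=O(\varepsilon^{3/2})$, and $\mathcal R-\mathcal R^\infty=O(r/n)$ for $r\le r_0$.

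The differences $\Phi-\Phi^A$ and $\Psi-\Psi^A$ obey the same two bounds. They are sums of integrals of the type just estimated, each with one extra factor

$$
e^\theta(1+\eta)^2-1,\qquad e^\theta(1+\eta)\eta_T\qquad\text{or}\qquad e^\theta\eta_T^2 .
$$

By Eq. (B10) these factors are $O(\varepsilon^{3/2}(1+t))$, which gives the first bound. For the second, replace $r\le r_0$ by $0$ at fixed $n$ and $t'$. Up to powers of $1+t$, the smooth part of the integrand changes by $O(r(1+t)^{-m})$ and the argument $T$ by $O(r)$. The exponent $\theta$ changes by $O(1/N)$. By Eq. (B10) and the bound on $\eta^\infty_{TT}$, each extra factor then changes by $O(r/n)$ times a power of $1+t$.

Since $h^{4/3}\varepsilon^{3/2}\le n^{-5/3}$ and $h\le1$, Eqs. (B1) and (B2) follow. For $r>r_0$ the second bound in Eq. (B2) is implied by the first.

## Appendix C: Sum over the final levels

### 1. Terms that depend on $N$

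By Eqs. (A4) and (B1), $\sum_{n\ge1}(s_n-\tilde s_n)\le CN^{-1/2}\sum n^{-7/6}$. By Eq. (B2), $\sum_{n=1}^{N-1}\varrho_n=\sum_{n=1}^\infty\varrho^\infty_n+O(N^{-1/2})$.

The last explicit term of $d_n$ in Eq. (B1) sums to $\sqrt{\mu/N}\,(\ln N+O(1))/12$. The other five explicit terms have the form $n^{-p}F(r)$, with $\frac12<p<\frac32$, $p\ne1$, and $F$ a polynomial times a positive power of $1-r$. For these,

$$
\sum_{n=1}^{N-1}n^{-p}F(r)=2N^{1-p}\int_0^1r^{1-2p}F(r)\,dr+F(0)\,\zeta_R(p)+O(N^{-1/2}),\tag{C1}
$$

where $\zeta_R$ is Riemann's zeta function and the integral is continued analytically in $p$. For constant $F$ this is the standard expansion of a partial zeta sum. What is left is $N^{-p}\sum j(n/N)$ with $j(z)=z^{-p}[F(\sqrt z)-F(0)]$. This sum differs from $N\int_0^1j$ by at most $N\int_0^{1/N}|j|+\int_{1/N}^1|j'|=O(N^{p-1/2})$, which proves Eq. (C1).

The integrals are Beta functions:

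| $p$ | $F(r)$ | $2\int_0^1r^{1-2p}F\,dr$ |
|---|---|---|
| $2/3$ | $(1-r)^{4/3}$ | $\frac49g_1g_2$ |
| $4/3$ | $(1-r)^{8/3}$ | $-\frac{40}9g_1g_2$ |
| $4/3$ | $(1-r)^{2/3}(2-3r+2r^2)$ | $-\frac{68}9g_1g_2$ |
| $5/6$ | $(1-r)^{5/3}$ | $\frac{10}9g_1g_2$ |
| $7/6$ | $(1-r)^{7/3}$ | $-\frac{28}9g_1g_2$ |

They yield the powers of $L$ in Eqs. (6) and (7).

The constant term $C_S$ of $S$ consists of $\frac12e^{-1/b}$ from Eq. (B4), the zeta values, and $\sum\varrho_n^\infty$. Since $\ell_n^{-p}=(2n)^{-p}(1+O(p/n))$, it equals the analytic continuation of $\sum_{n\ge0}s_n^\infty\ell_n^{-p}$ to $p=0$. The constant $C_D$ is obtained in the same way from $d_n^\infty$.

### 2. The constant terms

By Eq. (B10), the functions at $r=0$ are the limits for $N\to\infty$ at fixed $n$. We have $x=\nu-2\sqrt x\,A_n$, and $(2/\nu)^{n/2}L_n^\nu(\nu-\sqrt{2\nu}\,\xi)\to H_n(\xi)/n!$ [14]. With Stirling's formula this gives

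$$
\sqrt{2N}\,G\to G_n=\psi_n^2(\xi)-\psi_{n-1}^2(\xi),\qquad \xi^2=2(n+w),
$$

where the $\psi_n$ are the normalized Hermite functions. Mehler's formula [14] gives

$$
\sum_nz^nG_n(\xi)=\sqrt{c/\pi}\,e^{-c\xi^2},\qquad c=\frac{1-z}{1+z}.
$$

Set $\xi^2=\ell+2w'$ and integrate against $dw'/\sqrt{2w'}$. The right side becomes $\frac12e^{-c\ell}$, so the integral of $G_n$ is $\frac12k_{2n}(\ell)$. Using this and its $\ell$ derivative in the limit of Eq. (B3) proves Eq. (10).

Next, $k_{2n}(\ell_n)$ is the coefficient of $z^n$ in $e^{-c/b}(e^{-2c})^n$. For $-k'_{2n}(\ell_n)$ there is an extra factor $c$. As for the classical Kapteyn series [15], such coefficients are summed by Lagrange inversion:

$$
\sum_n\omega^n\,[z^n]\,F(z)g(z)^n=\frac{F(z)}{1-zg'(z)/g(z)},\qquad z=\omega g(z).
$$

For $g=e^{-2c}$ and $z=e^{-2\tau}$ we have $c=\tanh\tau$, $\omega=e^{-2\sigma}$ and $1-zg'/g=c^2$. This proves Eq. (11) for large $\tau$. The coefficients are bounded by Eq. (B1), so both sides are analytic for $\tau>0$ and the identities hold throughout.

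Multiply Eq. (11) by $\sigma^{p-1}$ and integrate with $d\sigma=\tanh^2\tau\,d\tau$. For $\mathrm{Re}\,p>1$,

$$
\begin{aligned}
-\sum_n\frac{k'_{2n}(\ell_n)}{\ell_n^{\,p}}&=\frac1{\Gamma(p)}\int_0^\infty\sigma^{p-1}e^{-\tau/b}\tanh\tau\,d\tau,\\
\sum_n\frac{k_{2n}(\ell_n)}{\ell_n^{\,p}}&=\frac1{\Gamma(p)}\int_0^\infty\sigma^{p-1}e^{-\tau/b}\,d\tau.
\end{aligned}\tag{C2}
$$

Near $\tau=0$ the first integrand is $3^{1-p}\tau^{3p-2}(1-\tau/b+O(\tau^2))$. The continued integral therefore has the pole $-1/(bp)$ at $p=0$. Only this pole survives the zero of $1/\Gamma(p)$, so $C_S=-1/(2b)$.

In the second integral, subtract $(\tau^3/3)^{p-1}$ from $\sigma^{p-1}$. The result converges for $\mathrm{Re}\,p>0$, and the subtracted part integrates to $3^{1-p}\Gamma(3p-2)\,b^{3p-2}$. Setting $p=1/2$ and dividing by $2\sqrt b$ gives $C_D=\delta(b)-\sqrt3/b$. This completes the proof of Eqs. (6) and (7).

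### 3. Comparison with the quasiclassical rates

For $a=1/3$ or $2/3$, the Mellin transform of $K_a$ gives

$$
\int_0^\infty\frac{z^2K_a(2z/3\chi)}{(1+z)^3}dz=\int_{1-i\infty}^{1+i\infty}\frac{dp}{16\pi i}\,\Gamma\Big(\frac{p+a}2\Big)\Gamma\Big(\frac{p-a}2\Big)\Gamma(p)\,\Gamma(3-p)\,(3\chi)^p .
$$

Move the contour to the left and use $(3\chi)^{2/3}=bL$. The poles at $p=a,0,-a$ reproduce all explicit terms of Eqs. (6) and (7) except $17g_1/(45L)$, $\delta(b)$ and the logarithm. The next pole is at $p=-1$, so the remainder in Eq. (5) is $O(1/(b\chi))=O(N^{-1/2})$. This proves Eq. (9).
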